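\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\bp}{\boldsymbol{p}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[CLT for $k$-means++ seeding]{Central limit theorem for $k$-means++ seeding in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the fluctuations of $k$-means++ seeding as the number $k$ of centres grows. The centres are drawn one at a time from a density $f$ on $\R^d$, reweighted by the squared distance to the centres already chosen. Suppose that $d$ exceeds an absolute constant and that $f$ is continuous and positive on a compact $C^1$ domain. We prove that the cost is asymptotically Gaussian, with relative standard deviation asymptotic to $\sigma_d/\sqrt{k}$, where $\sigma_d>0$ does not depend on $f$. Linear statistics of the centres are asymptotically Gaussian too. Their variance is a universal multiple of that for an independent sample from the density proportional to $f^{d/(d+2)}$. The proof realizes the algorithm as a sequential packing of Poisson arrivals, and shows that a centre inserted at time $s$ changes on average at most a constant times $(t/s)^{O(1/d)}$ of the centres present at time $t$.
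\end{abstract}

\maketitle

\section{Introduction}

In $k$-means++ seeding, centres $X_1,X_2,\dots$ are drawn successively from a probability measure $\mu$ on $\R^d$. The first has law $\mu$. Given $X_1,\dots,X_k$, the next has law
\begin{equation}\label{eq:rule}
\frac{1}{\Phi_k}\min_{i\le k}\|x-X_i\|^2\,\mu(\diff x),
\qquad\text{where}\quad
\Phi_k:=\int\min_{i\le k}\|x-X_i\|^2\,\mu(\diff x).
\end{equation}
The normalizing constant $\Phi_k$ is the \emph{cost} of the first $k$ centres, also known as their quadratic quantization error.

This rule was introduced by Arthur and Vassilvitskii \cite{AV}, see also \cite{ORSS}, and has become the standard way to initialize Lloyd's algorithm. It is shown in \cite{AV} that the expected cost is within a factor $O(\log k)$ of the optimum. On some inputs a logarithmic loss occurs with overwhelming probability \cite{BR}, while a constant factor is obtained by using proportionally more centres \cite{ADK,Wei,MRS}. Recent refinements of the worst-case analysis include \cite{KN,Red,Roz}. For a density, the optimal cost has order $k^{-2/d}$ by Zador's theorem \cite{GL}, and this scaling is used in \cite{SAJ} to analyse a fast seeding method.

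All these results compare the cost with the optimum up to a factor. They do not describe its distribution, which determines how much two runs differ and how much is gained by keeping the best of several. We know of no earlier limit law for $\Phi_k$, nor of the order of its variance, for any density in dimension $d\ge2$.

Gaussian limits are known for several related sequential models. Random sequential packing is treated in \cite{PY02,BY,SPY}, and cooperative sequential adsorption in \cite{Shch}. Birth-growth models with long-range interactions are handled in \cite{BMT} by the region-stabilization of \cite{BM}, and in \cite{TY} by a localization criterion; both rest on second-order Poincar\'e inequalities \cite{LPS}. In these models the dependence is essentially confined to one spatial scale. Many scales appear in interval splitting \cite{PvZ} and in fragmentation trees \cite{JN}, but there different pieces evolve independently once they have been separated.

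In this paper, we prove central limit theorems with exact variance asymptotics for the cost and for linear statistics of the centres, in every dimension above an absolute constant. After normalization, the limiting variances do not depend on the density.

The difficulty is that \eqref{eq:rule} has neither a single scale nor independent pieces. The $j$-th centre acts over a distance of order $j^{-1/d}$, and a ball of that radius will contain about $k/j$ of the first $k$ centres. Any of them may be affected through a chain of intermediate choices. If about $(k/j)^\beta$ of them are affected, the natural bound on the variance is $\sum_{j\le k}(k/j)^{2\beta}$, and this has order $k$ only when $\beta<1/2$. Such a threshold is real in fragmentation trees, where the Gaussian limit can fail beyond it \cite{JN}. We therefore need a numerical bound on $\beta$, and we prove one of order $1/d$.

To do so, we generate the centres from a Poisson process of proposals and follow the disagreement between two coupled runs, in the spirit of \cite{vdBM}. The disagreement spreads through empty balls, which we control in two ways. First, a ball can be empty only if a certain deterministic region contains no proposal. This is the device of influence sets and exposed points from \cite{BM,BMT}. It does not depend on the history of the process, but it underestimates the rate at which balls are filled by a factor of order $d^2$, which is too much. Second, we show that, on average over the balls containing a given point, they are filled at the correct rate up to an absolute constant, however the earlier centres are arranged. Interpolating between the two bounds gives the estimate on $\beta$. The Gaussian limit then follows by a martingale argument of the kind used in \cite{KL,PY01}, run in time instead of space.

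Section~\ref{sec:main} contains the assumptions and the statements. Section~\ref{sec:var} bounds the effect of one additional centre and deduces moment estimates. In Section~\ref{sec:proofs} we construct the local limit of the process and prove the limit theorems.

\section{Model and main results}\label{sec:main}

We write $B(x,r)$ for the closed Euclidean ball, $|A|$ for Lebesgue measure, $\omega$ for the volume of the unit ball, and $\|\cdot\|_p$ for the $L^p$ norm of a random variable. The following assumptions are in force throughout.
\begin{enumerate}[(A)]
\item The set $K\subset\R^d$ is the closure of a bounded open set with $C^1$ boundary.
\item The probability measure $\mu$ is carried by $K$, and has a density $f$ which is continuous and strictly positive on $K$.
\end{enumerate}
Let $f_{\min}$ and $f_{\max}$ be the extreme values of $f$ on $K$, and put
\[
\theta:=\frac{d}{d+2},\qquad J:=\int_K f(x)^\theta\,\diff x,\qquad \pi(\diff x):=J^{-1}f(x)^\theta\,\diff x .
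\]
The measure $\pi$ is the limiting distribution of the points of optimal quantizers of $\mu$, see \cite{GL}.

\begin{theorem}\label{thm:cost}
There is an absolute constant $d_0$ with the following property. For every $d\ge d_0$ there exists $\sigma_d\in(0,\infty)$ such that, for all $\mu$ satisfying (A) and (B), as $k\to\infty$,
\[
\frac{k\Var\Phi_k}{(\E\Phi_k)^2}\to\sigma_d^2
\qquad\text{and}\qquad
\frac{\Phi_k-\E\Phi_k}{\sqrt{\Var\Phi_k}}\xrightarrow{\ d\ }\sN(0,1).
\]
\end{theorem}

Since $\E\Phi_k$ has order $k^{-2/d}$, the variance has order $k^{-1-4/d}$. It also follows that the best of a fixed number of independent runs improves on the mean by a relative amount of order $k^{-1/2}$, with a coefficient that is the same for every density.

The second result describes the centres themselves.

\begin{theorem}\label{thm:lin}
For every $d\ge d_0$ there exists $\tau_d\in(0,\infty)$ such that the following holds for all $\mu$ satisfying (A) and (B). Let $g$ be continuous on $K$, let $\Var_\pi(g)$ be its variance under $\pi$, and put $G_k:=\sum_{i\le k}g(X_i)$. Then
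\[
\frac{\Var G_k}{k}\to\tau_d^2\Var_\pi(g)
\qquad\text{and}\qquad
\frac{G_k-\E G_k}{\sqrt k}\xrightarrow{\ d\ }\sN\big(0,\tau_d^2\Var_\pi(g)\big).
\]
\end{theorem}

Formulas for $\sigma_d$ and $\tau_d$ are given at \eqref{eq:const}. In practice the algorithm is applied to a finite data set, and the limit law carries over when the data set is large.

\begin{corollary}\label{cor:data}
Let $d\ge d_0$ and $n=n(k)\ge k^3$. Let $\widehat\Phi_k$ be the cost obtained when $\mu$ in \eqref{eq:rule} is replaced by the empirical measure of $n$ independent points with law $\mu$. Then $\sqrt k\,(\widehat\Phi_k/\E\Phi_k-1)\xrightarrow{\ d\ }\sN(0,\sigma_d^2)$.
\end{corollary}

The restriction on the dimension is a real limitation of our proof. The value of $d_0$ that it gives is very large, and we have not tried to reduce it. We expect the theorems to hold in all dimensions, but we do not prove this, and we obtain no rate of convergence.

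The estimate behind these results is stated in continuous time. Fix $L$ larger than the diameter of $K$, and let $\eta$ be a Poisson process on $K\times(0,\infty)\times(0,L)$ with intensity measure
\[
\Lambda(\diff y,\diff u,\diff r):=\mu(\diff y)\,\diff u\,2r\,\diff r .
\]
A point $\bp=(y,u,r)$ of $\eta$ is a \emph{proposal} with location $y$, birth time $u$ and mark $r$. The proposals are examined in order of birth. A proposal is accepted, and $y$ becomes a centre, if $B(y,r)$ contains no earlier centre. Let $S_t$ be the set of centres at time $t$, let $\sF_t$ be generated by the proposals born by then, and put
\[
D_t(y):=\dist(y,S_t)\wedge L,\qquad \Phi(t):=\int D_t^2\,\diff\mu,\qquad N(t):=\#S_t .
\]
New centres appear in $\diff y$ at rate $D_t(y)^2\mu(\diff y)$. Hence the successive centres have the law of $X_1,X_2,\dots$, and we identify the two sequences. If $T_k$ is the birth time of $X_k$, then $\Phi_k=\Phi(T_k)$.

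For $x\in K$ and $s>0$, let $S^+=S^{x,s}$ be the process driven by the same proposals, but with an additional centre placed at $x$ at time $s$. Let $D^+$ be its distance function. For $t>s$ and $R\ge0$, define
\begin{multline*}
Z_R:=\#\big\{y\in S_t\triangle S_t^+:\|y-x\|\ge R\big\}\\
+t\int_K\int_0^L\ind_{\|y-x\|\vee r\ge R}\,\big|\ind_{D_t(y)>r}-\ind_{D^+_t(y)>r}\big|\,2r\,\diff r\,\mu(\diff y).
\end{multline*}
In particular, $Z_0=\#(S_t\triangle S_t^+)+t\int|D_t^2-(D_t^+)^2|\,\diff\mu$.

\begin{prop}\label{prop:infl}
There is an absolute constant $\beta_0$ such that, for all sufficiently large $d$ and $\beta:=\beta_0/d$,
\[
\big\|\E[Z_R\mid\sF_s]\big\|_4\le C\,(t/s)^\beta\exp\Big\{-c\,\big(Rs^{1/(d+2)}\big)^{1/2}\Big\}
\]
for all $x\in K$, $0<s<t$ and $R\ge0$. The threshold for $d$ is absolute, while $C$ and $c$ depend on $d$ and $\mu$.
\end{prop}

We take $d_0>8$ so large that the proposition holds and $3\beta<\theta$ for all $d\ge d_0$. Below, $C$ and $c$ denote positive finite constants which may depend on $d$, on $\mu$ and on the functional under study. The numbered constants $c_0,c_1,C_1$ are absolute.

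\section{Variance estimation}\label{sec:var}

By (A) and (B), there is $r_0\in(0,L)$ such that, for $y,z\in K$,
\begin{equation}\label{eq:r0}
|B(y,r)\cap K|\ge\tfrac13\omega r^d\ \text{ if }r\le r_0,
\qquad
f(y)\le2f(z)\ \text{ if }\|y-z\|\le2r_0 .
\end{equation}
The \emph{influence region} of $\bp=(y,u,r)$ is
\[
I_{\bp}:=\big\{(y',u',r'):u'<u,\ \|y'-y\|+r'\le r\big\}.
\]
Whether or not a proposal $(y',u',r')$ is accepted, its ball $B(y',r')$ contains a centre at time $u'$. Therefore
\begin{equation}\label{eq:exposed}
B(y,r)\text{ contains no centre before time }u\quad\Longrightarrow\quad\eta(I_{\bp})=0 .
\end{equation}
This remains true when further centres or proposals are added.

Every time section of $I_{\bp}$ before $u$ has measure $\lambda(y,r):=\int(r-\|y'-y\|)_+^2\,\mu(\diff y')$. Restrict this integral to $B(y,(1-1/d)r)$, and use \eqref{eq:r0} and $(1-1/d)^d\ge1/4$. With $\kappa:=1/(24d^2)$, this gives
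\begin{equation}\label{eq:lam1}
\lambda(y,r)\ge\kappa f(z)\,\omega r^{d+2}\qquad\text{for }y,z\in K,\ \|y-z\|\le r\le r_0 .
\end{equation}
Since $\lambda$ increases with $r$, there is $\kappa_*\in(0,\kappa]$, depending on $\mu$, such that
\begin{equation}\label{eq:lam2}
\lambda(y,r)\ge\kappa_*f_{\max}\,\omega r^{d+2}\qquad\text{for }y\in K,\ r<L .
\end{equation}
Thus $\P\{D_s(y)>r\}\le\exp\{-csr^{d+2}\}$. A new centre at $x$ lowers $\Phi(s)$ by
\[
H_s(x):=\int\big(D_s(y)^2-\|y-x\|^2\big)_+\,\mu(\diff y)=\int_0^L\mu\{y\in B(x,r):D_s(y)>r\}\,2r\,\diff r .
\]
The tail bound and Minkowski's inequality yield, for all $p\ge1$, $x\in K$ and $s>0$,
\begin{equation}\label{eq:mom}
\|D_s(x)^2\|_p\le C_p\,s^{\theta-1},\qquad \|H_s(x)\|_p\le C_p\,s^{-1}.
\end{equation}

The next two lemmas remove the factor $\kappa$ on average.

\begin{lemma}\label{lem:geo}
Let $d>9000$ and $c_0:=1/1800$. Let $A$ be a Borel subset of a ball of radius $r$ with $|A|\ge e^{-d}\omega r^d$, and put $\widehat A:=\{x:\dist(x,A)\le(1-c_0)r\}$. Then the set of $y\in A$ with $|B(y,r)\setminus\widehat A|\le\omega r^d/10$ has measure at least $|A|/2$.
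\end{lemma}

\begin{proof}
Take $r=1$ and $\delta:=1/30$. Cover $A$ by at most $(1+4/\delta)^d\le(5/\delta)^d$ balls of radius $\delta/2$. The balls that meet $A$ in measure less than $\frac12(\delta/5)^d|A|$ cover at most half of $A$. Let $y\in A$ lie in one of the other balls. Then $T:=(A-y)\cap B(0,\delta)$ satisfies
\[
|T|\ge\tfrac12\big(\delta/(5e)\big)^d\omega\ge(\delta/15)^d\omega .
\]
By Urysohn's inequality \cite{Sch}, the function $h(e):=\sup_{w\in T}\langle w,e\rangle$ has mean at least $(|T|/\omega)^{1/d}\ge\delta/15$ on the unit sphere. It is $\delta$-Lipschitz, so its variance is at most $\delta^2/(d-1)$ by the Poincar\'e inequality on the sphere. By Chebyshev's inequality, $h(e)>\delta/30$ outside a set of directions of probability at most $900/(d-1)\le1/10$.

For such a direction, choose $w\in T$ with $\langle w,e\rangle>\delta/30$. Then $y+w\in A$, and for $\rho\in[0,1]$,
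\[
\|\rho e-w\|^2\le\rho^2-\rho\delta/15+\delta^2\le1-1/900\le(1-c_0)^2 .
\]
Hence $y+\rho e\in\widehat A$ for all $\rho\in[0,1]$.
\end{proof}

\begin{lemma}\label{lem:fill}
Let $d>9000$, $z\in K$, $r\le r_0$ and $m:=f(z)\omega r^{d+2}$. Start the process from an arbitrary finite set of centres at time $0$, and let
\[
A_u:=\big\{y\in K\cap B(z,r):B(y,r)\cap S_u=\varnothing\big\}.
\]
Then $\E|A_u|\le\omega r^d\,\varphi(mu)$, where $\varphi(v):=e^{-c_1v}+e^{-d}$ and $c_1:=c_0^2/20$.
\end{lemma}

\begin{proof}
Suppose that $|A_u|\ge e^{-d}\omega r^d$. Every point of $A_u$ is at distance more than $r$ from $S_u$, so $D_u\ge c_0r$ on $\widehat A_u$. By Lemma~\ref{lem:geo} and \eqref{eq:r0}, at least half of the points $y\in A_u$ satisfy
\[
\mu\big(B(y,r)\cap\widehat A_u\big)\ge\tfrac12f(z)\big(\tfrac13-\tfrac1{10}\big)\omega r^d\ge\tfrac1{10}f(z)\omega r^d .
\]
Such a point leaves $A_u$ at rate $\int_{B(y,r)}D_u^2\,\diff\mu\ge c_0^2m/10$. Hence $|A_u|$ decreases at mean rate at least $c_1m|A_u|$.

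The process $Y_u:=|A_u|\ind\{|A_u|\ge e^{-d}\omega r^d\}$ decreases at least as fast, and stays at zero once it gets there. By Dynkin's formula, $\E Y_u\le e^{-c_1mu}\omega r^d$. Finally, $|A_u|\le Y_u+e^{-d}\omega r^d$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:infl}]
\emph{Step 1: chains.} Put $y_0:=x$ and $t_0:=s$. Let $S^{(i)}:=S$ for odd $i$, and $S^{(i)}:=S^+$ for even $i$. A \emph{chain} of length $n\ge1$ is a sequence $\bp_i=(y_i,t_i,r_i)$, $1\le i\le n$, with $t_0<t_1<\dots<t_n\le t$, such that for each $i$,
\begin{equation}\tag{$\mathrm{C}_i$}
y_i\in K,\qquad\|y_i-y_{i-1}\|\le r_i<L,\qquad S^{(i)}_{t_i-}\cap B(y_i,r_i)=\varnothing .
\end{equation}
If a proposal is accepted by only one of the two processes, its ball contains an earlier centre that belongs only to the other. By induction, every centre of $S_t\setminus S_t^+$ ends a chain of proposals of odd length, and every centre of $S_t^+\setminus S_t$ other than $x$ ends one of even length. In the same way, if exactly one of $D_t(y)$ and $D_t^+(y)$ exceeds $r$, then $(y,t,r)$ ends a chain whose other members are proposals. We call this a \emph{terminal} chain.

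Thus $Z_0-1$ is at most the number of chains of proposals, plus $t$ times the number of terminal chains integrated against $\mu(\diff y_n)2r_n\diff r_n$. For $R>0$, the same expression restricted to chains with $\sum_ir_i\ge R$ bounds $Z_R$.

We take the conditional expectation given $\sF_s$ by the multivariate Mecke formula \cite[Theorem~4.4]{LP}. The result is an integral over $\bp_1,\dots,\bp_n$ of the conditional probability of $(\mathrm C_1),\dots,(\mathrm C_n)$, where the processes are now driven by $\eta$ together with these points. Change variables successively by
\[
m_i:=f(y_{i-1})\,\omega r_i^{d+2},\qquad v_i:=(y_i-y_{i-1})/r_i .
\]
If $\nu$ is the uniform distribution on the unit ball, then
\begin{equation}\label{eq:jac}
\mu(\diff y_i)\,2r_i\,\diff r_i=\frac{f(y_i)}{f(y_{i-1})}\,\frac{2}{d+2}\,\diff m_i\,\nu(\diff v_i).
\end{equation}
Call step $i$ \emph{short} if $m_i\le m_*:=f_{\min}\omega r_0^{d+2}$, and \emph{long} otherwise. For a short step $r_i\le r_0$, and the coefficient in \eqref{eq:jac} is at most $4/d$. For a long step the coefficient is at most $C$, while $m_i\le C$ and $r_i\ge c$.

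If $i<j$ have the same parity, then $y_i$ is a centre of $S^{(j)}$, so $\|y_i-y_j\|>r_j$. As $K$ is bounded, a chain therefore has at most $n_*$ long steps, where $n_*$ depends only on $\mu$.

\smallskip
\emph{Step 2: two bounds.} Fix all $t_i$ and $m_i$, and put
\[
W:=\int\P\big\{(\mathrm C_1),\dots,(\mathrm C_n)\mid\sF_s\big\}\,\nu(\diff v_1)\cdots\nu(\diff v_n).
\]
Let $\Delta_0:=s$ and $\Delta_i:=t_i-t_{i-1}$ for $i\ge1$. The conditions preceding $(\mathrm C_n)$ are decided by time $t_{n-1}$ and do not involve $v_n$. No added point is born strictly between $t_{n-1}$ and $t_n$. So, if step $n$ is short, we can integrate over $v_n$ and apply Lemma~\ref{lem:fill} to $S^{(n)}$, started at time $t_{n-1}$, with $z=y_{n-1}$. If it is long, we drop $(\mathrm C_n)$. Repeating this for $n-1,\dots,1$ gives
\begin{equation}\label{eq:fine}
W\le\prod_{i\text{ short}}\varphi(m_i\Delta_i)\qquad\text{almost surely}.
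\end{equation}

For the second bound, let $\lambda_i:=\kappa m_i$ for short steps and $\lambda_i:=\kappa_*m_i$ for long steps. By \eqref{eq:lam1} and \eqref{eq:lam2}, we have $\lambda(y_i,r_i)\ge\lambda_i$. By \eqref{eq:exposed}, the conditions $(\mathrm C_i)$ force $\bigcup_iI_{\bp_i}$ to contain no point of $\eta$. Bounding each time section of this union by its largest member, we get
\[
\E W\le e^{-Q},\qquad Q:=\sum_{j=0}^n\Delta_j\max_{j\vee1\le i\le n}\lambda_i .
\]
Define $b_0:=s$ and $b_i:=\max\{\Delta_i,b_{i-1}/2\}$. Then $b_i\le t$ and $b_i\le\sum_{j\le i}2^{j-i}\Delta_j$. The latter implies $\sum_{i=1}^n\lambda_ib_i\le2Q$. Also $\lambda_nt_n\le Q$ and $s\max_i\lambda_i\le Q$. Since $\|W\|_4\le\|W\|_\infty^{3/4}(\E W)^{1/4}$, it follows that
\begin{equation}\label{eq:W}
\|W\|_4\le\prod_{i\text{ short}}\varphi(m_i\Delta_i)^{3/4}\,
\exp\Big\{-\frac1{16}\Big(\sum_{i=1}^n\lambda_ib_i+\lambda_nt_n+s\max_i\lambda_i\Big)\Big\}.
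\end{equation}

\smallskip
\emph{Step 3: summation.} By Minkowski's inequality, it remains to integrate \eqref{eq:W} over the $t_i$ and $m_i$, with the coefficients from \eqref{eq:jac}. For $\beta\in(0,1]$,
\[
1\le(t/s)^\beta(s/b_n)^\beta=(t/s)^\beta\prod_{i=1}^n(b_{i-1}/b_i)^\beta .
\]
We insert this factor and integrate out the steps one at a time, starting from the last.

Consider a short step, and write $b:=b_{i-1}$ and $b':=\max\{\Delta,b/2\}$. Since $e^{-3d/4}/\kappa$ is bounded in $d$ and $\Delta+\kappa b'\le2b'$,
\[
\int_0^\infty\varphi(m\Delta)^{3/4}e^{-\kappa mb'/16}\,\diff m
\le\frac{1}{\frac34c_1\Delta+\frac1{16}\kappa b'}+\frac{16e^{-3d/4}}{\kappa b'}
\le\frac{C_1}{\Delta+\kappa b'} .
\]
Splitting the next integral at $\Delta=b/2$, we see that the step contributes at most
\[
\frac{4C_1}{d}\int_0^\infty\frac{(b/b')^\beta}{\Delta+\kappa b'}\,\diff\Delta
\le\frac{8C_1}{d}\Big(\log(1+24d^2)+\frac1\beta\Big).
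\]
With $\beta:=32C_1/d$, this is at most $1/2$ for all $d$ above an absolute constant, whatever the value of $b$.

A long step contributes at most $C\int_0^\infty e^{-\kappa_*m_*\Delta/16}\,\diff\Delta\le C$. There are at most $n_*$ long steps, so the chains of proposals of length $n$ contribute at most
\begin{equation}\label{eq:len}
C(t/s)^\beta(n+1)^{n_*}2^{-n}\le C(t/s)^\beta(2/3)^n .
\end{equation}
For a terminal chain $t_n=t$, and the term $\lambda_nt_n$ in \eqref{eq:W} bounds the contribution of its last step by $Ct\int_0^\infty e^{-\kappa_*mt/16}\,\diff m\le C$. The other $n-1$ steps are treated as before, so \eqref{eq:len} holds again. Summing over $n$ proves the claim for $R=0$, and hence whenever $\rho:=Rs^{1/(d+2)}\le1$.

Now let $\rho>1$ and $\sum_ir_i\ge R$. Then either $n\ge\sqrt\rho$, or some $r_i$ is at least $\sqrt\rho\,s^{-1/(d+2)}$. In the first case we sum \eqref{eq:len} over $n\ge\sqrt\rho$. In the second case $s\max_i\lambda_i\ge c\rho^{(d+2)/2}$, and the last term in \eqref{eq:W}, unused so far, gives the required factor.
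\end{proof}

For a continuous function $g$ on $K$, $\gamma\in\R$ and $t\ge1$, consider
\begin{equation}\label{eq:F}
F:=\sum_{y\in S_t}g(y)+\gamma\,t\,\Phi(t).
\end{equation}
For $s<t$, let $F^{x,s}$ be the same functional of $S^{x,s}$, and put $\Psi(x,s):=\E[F^{x,s}-F\mid\sF_{s-}]$. For fixed $s$, the $\sigma$-algebras $\sF_{s-}$ and $\sF_s$ agree up to null sets. Proposition~\ref{prop:infl} thus gives
\begin{equation}\label{eq:Psi}
\|\Psi(x,s)\|_4\le C(t/s)^\beta .
\end{equation}

An added proposal $(x,s,r)$ turns $S$ into $S^{x,s}$ if $r<D_{s-}(x)$, and has no effect otherwise. By the martingale representation theorem \cite[Theorem~1.1]{LP11}, a square integrable Poisson functional equals its mean plus the compensated integral of the conditional expectation, given the past, of its add-one cost. Hence $F-\E F=M_t$, where
\begin{equation}\label{eq:M}
M_u:=\int\ind_{s\le u}\,\ind_{r<D_{s-}(x)}\,\Psi(x,s)\,(\eta-\Lambda)(\diff x,\diff s,\diff r),\qquad u\le t .
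\end{equation}
This martingale has predictable variation $\langle M\rangle_u=\int_0^u\int D_s(x)^2\Psi(x,s)^2\,\mu(\diff x)\,\diff s$.

\begin{lemma}\label{lem:third}
For $d\ge d_0$ and $t\ge1$,
\[
\E\int_0^t\int D_s(x)^2|\Psi(x,s)|^3\,\mu(\diff x)\,\diff s\le Ct^\theta
\qquad\text{and}\qquad
\|F-\E F\|_3\le Ct^{\theta/2}.
\]
\end{lemma}

\begin{proof}
By H\"older's inequality, \eqref{eq:mom} and \eqref{eq:Psi}, the first expression is at most $C\int_0^ts^{\theta-1}(t/s)^{3\beta}\diff s$. This is at most $Ct^\theta$ because $3\beta<\theta$. In the same way, $\|\langle M\rangle_t\|_{3/2}\le Ct^\theta$. Kunita's inequality \cite[Theorem~4.4.23]{App} bounds $\E|M_t|^3$ by a constant times the sum of $\E\langle M\rangle_t^{3/2}$ and the first expression.
\end{proof}

\section{Proofs of the Theorems}\label{sec:proofs}

We first construct the process seen near a typical point. Let $\xi$ be a Poisson process on $\R^d\times(0,\infty)^2$ with intensity $\diff y\,\diff u\,2r\,\diff r$. Its law is invariant under spatial translations and under the scalings
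\begin{equation}\label{eq:scale}
(y,u,r)\mapsto(by,\,b^{-(d+2)}u,\,br),\qquad b>0 .
\end{equation}
In this space, the region $I_{\bp}$ has measure $cur^{d+2}$. Call $\bp\in\xi$ \emph{exposed} if $\xi(I_{\bp})=0$. The exposed points have intensity $e^{-cur^{d+2}}\diff y\,\diff u\,2r\,\diff r$. So only finitely many of them are located in a bounded set and born before a given time.

A \emph{parent} of an exposed point $(y,u,r)$ is an exposed point located in $B(y,r)$ and born before $u$. A \emph{path} is a sequence of exposed points in which each is a parent of the one before. The points on paths starting from $\bp$ are its \emph{ancestors}.

\begin{lemma}\label{lem:anc}
Almost surely, every exposed point of $\xi$ has finitely many ancestors.
\end{lemma}

\begin{proof}
Let $G$ be the event that every path starting in $B(0,1)$, at any time, stays in $B(0,2)$. It suffices to show that $\P(G)>0$. Indeed, the map \eqref{eq:scale} with $b=1/2$ acts on $\xi$ as a mixing transformation, since every compact subset of $\R^d\times(0,\infty)^2$ is disjoint from its high iterates. By ergodicity, almost surely there are arbitrarily large $n$ such that all paths starting in $B(0,2^n)$ stay in $B(0,2^{n+1})$. The lemma follows from this.

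We first treat late times by counting chains, as in \cite{PY02}. Put $\rho_j:=j2^{-j/(d+2)}$, and consider points born in $(2^j,2^{j+1}]$. The expected number of exposed ones in $B(0,2)$ with mark above $\rho_j$ is at most $C2^je^{-cj^{d+2}}$. Consider next the sequences of $n$ such points with decreasing birth times and marks at most $\rho_j$, which start in $B(0,2)$ and have steps of length at most $\rho_j$. Their expected number is
\[
2^d\rho_j^{-d}\,\frac{(\omega j^{d+2})^n}{n!}.
\]
For $n=n_j:=\lceil(e^2\omega+1)j^{d+2}\rceil$, this is summable in $j$. Moreover $\sum_jn_j\rho_j<\infty$. By the Borel--Cantelli lemma, there are deterministic $T>1$ and $\varepsilon\in(0,1)$ such that, with positive probability,
\begin{enumerate}[(i)]
\item on every path of points located in $B(0,2)$ and born after $T$, the marks sum to less than $1/2$;
\item every exposed point located in $B(0,2)$ and born by time $T$ has birth time and mark larger than $\varepsilon$.
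\end{enumerate}

Choose finitely many points $z_i$ such that the balls $B(z_i,\varepsilon/2)$ cover $B(0,2)$. Choose $\varepsilon'<\varepsilon/4$ such that the $z_i$ are more than $4\varepsilon'$ apart. To a configuration satisfying (i) and (ii), add one point from each of the sets $O_i:=B(z_i,\varepsilon')\times(0,\varepsilon)\times(0,\varepsilon')$. The points in (ii) cease to be exposed, and no old point becomes exposed.

By (i), a path starting in $B(0,1)$ now stays in $B(0,3/2)$ up to and including its first point born by time $T$, if there is one. That point must be an added one. Its ball lies in $B(0,2)$ and contains no other added point, so it has no parent. Thus the enlarged configuration belongs to $G$. By the Mecke formula, $\E[\ind_G\prod_i\xi(O_i)]>0$.
\end{proof}

By Lemma~\ref{lem:anc}, we may recursively declare an exposed point to be accepted if it has no accepted parent. Let $\Xi_u$ be the set of locations of the accepted points born by time $u$, and put $\varrho_u(y):=\dist(y,\Xi_u)$. Given $q\in(0,1)$, define $\Xi^+$ and $\varrho^+$ in the same way, but with an additional centre at the origin from time $q$ on. This centre blocks every later point whose ball contains it.

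If $I_{(0,u,r)}$ contains points of $\xi$, then the earliest of them is exposed. Its ball lies in $B(0,r)$ and contains a centre. Hence
\begin{equation}\label{eq:tail}
\P\{\varrho_u(0)>r\}\le e^{-cur^{d+2}} .
\end{equation}
Also $\varrho_u(0)>0$ almost surely, so $a:=\E\varrho_1(0)^2\in(0,\infty)$.

To compare $\eta$ with $\xi$, take a Poisson process of points $(y,u,r,h)\in\R^d\times(0,\infty)^3$ with intensity $\diff y\,\diff u\,2r\,\diff r\,\diff h$. Obtain $\eta$ from its points with $y\in K$, $r<L$ and $h\le f(y)$. From now on $\sF_s$ is generated by the larger process, which does not change conditional expectations of functionals of $\eta$. For $x\in K$ and $t>0$, put
\[
\ell=\ell_{x,t}:=(tf(x))^{-1/(d+2)} .
\]
By \emph{rescaling} we mean the map $(y,u,r)\mapsto((y-x)/\ell,\,u/t,\,r/\ell)$. Let $\xi^{x,t}$ consist of the rescaled points with $h\le f(x)$. It has the law of $\xi$. Quantities such as $\Xi$ and $\varrho$ are evaluated at $\xi^{x,t}$ whenever they are compared with $S$.

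\begin{lemma}\label{lem:agree}
Fix $x$ in the interior of $K$, $R>0$ and $q\in(0,1)$. With probability tending to one as $t\to\infty$, the rescaled centres of $S$ in $B(0,R)$ born by time $1$ coincide with those of $\Xi$, birth times included. The same holds for $S^{x,qt}$ and $\Xi^+$.
\end{lemma}

\begin{proof}
Let $\varepsilon>0$. Let $\mathcal A$ consist of the exposed points of $\xi^{x,t}$ located in $B(0,R)$ and born by time $1$, together with their ancestors. By Lemma~\ref{lem:anc}, there is $R_1\ge R$ such that, with probability at least $1-\varepsilon$, the balls of all points of $\mathcal A$ lie in $B(0,R_1)$.

By \eqref{eq:lam2}, the expected number of $\bp\in\eta$ with $\eta(I_{\bp})=0$, location in $B(x,R_1\ell)$ and mark above $R_2\ell$ is at most
\[
C(R_1\ell)^d\int_{R_2\ell}^\infty r^{-d-1}\,\diff r\le C(R_1/R_2)^d .
\]
Choose $R_2\ge R_1$ such that this is below $\varepsilon$. Finally, by continuity of $f$, the rescaled $\eta$ and $\xi^{x,t}$ agree on $B(0,R_1+R_2)\times(0,1]\times(0,R_2]$ with probability tending to one.

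Suppose that the balls lie in $B(0,R_1)$, that there is no such $\bp$, and that the two configurations agree on this window. Consider a proposal accepted by $S$ or by $S^{x,qt}$ which, after rescaling, lies in $B(0,R_1)$ and is born by time $1$. By \eqref{eq:exposed}, its influence region is empty. Its mark is therefore at most $R_2$, so that region lies in the window, and the proposal is an exposed point of $\xi^{x,t}$. Consequently, a point of $\mathcal A$ can be blocked only by one of its parents or by the additional centre. By induction on the birth time, each point of $\mathcal A$ receives the same decision in the finite model as in the limit model.
\end{proof}

Together with \eqref{eq:mom} and \eqref{eq:tail}, this shows that, for interior $x$ and $q\in(0,1]$,
\begin{equation}\label{eq:Dlim}
D_{qt}(x)/\ell-\varrho_q(0)\to0\qquad\text{in every }L^p,\ p<\infty .
\end{equation}

\begin{lemma}\label{lem:avg}
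Let $Y$ be an integrable function of $\xi$, and let $w$ be bounded and measurable on $K$. Then $\int_Kw(x)Y(\xi^{x,t})\,\diff x\to\E Y\int_Kw(x)\,\diff x$ in $L^1$ as $t\to\infty$.
\end{lemma}

\begin{proof}
By approximation in $L^1$, we may assume that $Y$ is bounded and depends only on the points located in a fixed ball. For $x\ne x'$, the variables $Y(\xi^{x,t})$ and $Y(\xi^{x',t})$ are then independent for large $t$. So the variance of the integral tends to zero by dominated convergence.
\end{proof}

Since $tf(x)\ell^2=(tf(x))^\theta$, Lemma~\ref{lem:avg}, \eqref{eq:Dlim} and \eqref{eq:mom} give, for continuous $g$,
\begin{equation}\label{eq:lln}
t^{1-\theta}\int gD_t^2\,\diff\mu=\int_Kg(x)\Big(\frac{D_t(x)}{\ell_{x,t}}\Big)^2f(x)^\theta\,\diff x\to aJ\int g\,\diff\pi\qquad\text{in }L^1 .
\end{equation}
In particular,
\begin{equation}\label{eq:means}
\E\Phi(t)\sim aJt^{\theta-1},\qquad \E N(t)=\int_0^t\E\Phi(s)\,\diff s\sim\frac{aJ}{\theta}\,t^\theta .
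\end{equation}

From now on $d\ge d_0$. Next we identify the limit of the integrand in \eqref{eq:M}. Define
\[
H(z):=\int_{\R^d}\big(\varrho_1(y)^2-\|y-z\|^2\big)_+\,\diff y .
\]

\begin{lemma}\label{lem:UV}
For $q\in(0,1)$, there are functions $U_q,V_q\in L^4$ of $\xi$, not depending on $\mu$, $g$ or $\gamma$, such that for every interior point $x$ of $K$,
\[
\Psi(x,qt)-g(x)U_q(\xi^{x,t})-\gamma V_q(\xi^{x,t})\to0\qquad\text{in }L^4\text{ as }t\to\infty .
\]
Moreover, $U_q\to1$ and $V_q\to-H(0)$ in $L^4$ as $q\uparrow1$.
\end{lemma}

\begin{proof}
For $R>0$, put
\begin{align*}
U^R&:=\#\big(\Xi_1^+\cap B(0,R)\big)-\#\big(\Xi_1\cap B(0,R)\big),\\
V^R&:=\int_{B(0,R)}\Big((\varrho_1^+(y)\wedge R)^2-(\varrho_1(y)\wedge R)^2\Big)\diff y .
\end{align*}
Let $U_q^R$ and $V_q^R$ be their conditional expectations given $\xi$ up to time $q$. With $B:=B(x,R\ell)$ and $S^+=S^{x,qt}$, the corresponding truncation of $F^{x,qt}-F$ is
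\[
\delta^R:=\sum_{y\in S_t^+\cap B}g(y)-\sum_{y\in S_t\cap B}g(y)+\gamma t\int_B\Big((D_t^+\wedge R\ell)^2-(D_t\wedge R\ell)^2\Big)\diff\mu .
\]
Lemma~\ref{lem:agree}, applied with radius $2R$, and the continuity of $f$ and $g$ show that $\delta^R-g(x)U^R-\gamma V^R\to0$ in probability.

All these variables have moments bounded uniformly in $t$ and $q$. Indeed, the integrals are bounded. In each model, the rescaled ball $B(0,R)$ contains at most one accepted point with mark above $2R$, and the number of proposals in it with smaller marks is Poisson with bounded mean. Thus the convergence holds in $L^4$, and it persists after conditioning on $\sF_{qt}$.

Since $|F^{x,qt}-F-\delta^R|\le CZ_{R\ell}$, Proposition~\ref{prop:infl} gives, uniformly in $t$,
\[
\big\|\Psi(x,qt)-\E[\delta^R\mid\sF_{qt}]\big\|_4\le Cq^{-\beta}\exp\Big\{-c\big(Rq^{1/(d+2)}\big)^{1/2}\Big\}.
\]
Take $(g,\gamma)=(1,0)$ and $(g,\gamma)=(0,1)$, and let $t\to\infty$. It follows that $U_q^R$ and $V_q^R$ are Cauchy in $L^4$ as $R\to\infty$, uniformly in $q\in[q_0,1)$ for each $q_0>0$. Their limits $U_q$ and $V_q$ satisfy the first assertion.

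For the second, fix $R$. Almost surely, when $q$ is close enough to $1$, no exposed point in $B(0,2R)$ is born in $(q,1]$. Then $\Xi_1^+$ and $\Xi_1\cup\{0\}$ agree in $B(0,2R)$, so that $U^R=1$ and $V^R=-H^R$, where
\[
H^R:=\int_{B(0,R)}\big((\varrho_1(y)\wedge R)^2-\|y\|^2\big)_+\,\diff y .
\]
By the moment bounds and martingale convergence, $U_q^R\to1$ and $V_q^R\to-H^R$ in $L^4$ as $q\uparrow1$. Now let $R\to\infty$, using the uniformity in $q$ and $H^R\uparrow H(0)$.
\end{proof}

\begin{prop}\label{prop:clt}
For $F$ as in \eqref{eq:F}, we have $t^{-\theta/2}(F-\E F)\xrightarrow{\ d\ }\sN(0,\Sigma^2)$ as $t\to\infty$, where
\[
\Sigma^2:=J\int_K\int_0^1\E\big[\varrho_q(0)^2\big(g(x)U_q+\gamma V_q\big)^2\big]\,\diff q\,\pi(\diff x).
\]
\end{prop}

\begin{proof}
For $q'\in[0,1]$,
\[
t^{-\theta}\langle M\rangle_{q't}=\int_0^{q'}\int_K\Big(\frac{D_{qt}(x)}{\ell_{x,t}}\Big)^2\Psi(x,qt)^2f(x)^\theta\,\diff x\,\diff q .
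\]
By \eqref{eq:mom} and \eqref{eq:Psi}, the integrand has expectation at most $Cq^{\theta-1-2\beta}$, which is integrable in $q$. For fixed $q$, by \eqref{eq:Dlim} and Lemma~\ref{lem:UV}, we may replace it by $\varrho_q(0)^2(g(x)U_q+\gamma V_q)^2f(x)^\theta$, with an error that tends to zero in $L^1$. Expanding the square and applying Lemma~\ref{lem:avg}, we find that $t^{-\theta}\langle M\rangle_{q't}$ converges in $L^1$ to a deterministic continuous function of $q'$, equal to $\Sigma^2$ at $q'=1$.

By Lemma~\ref{lem:third}, the expected sum of the absolute third powers of the jumps of $t^{-\theta/2}M$ is $O(t^{-\theta/2})$. This implies the Lindeberg condition. Together with the convergence of the predictable variation, it gives the claim by the martingale central limit theorem \cite[Theorem~VIII.3.22]{JS}.
\end{proof}

The constants in the theorems are
\begin{equation}\label{eq:const}
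\begin{aligned}
\sigma_d^2&:=\frac1{a\theta}\int_0^1\E\big[\varrho_q(0)^2\big((1-\theta)U_q+V_q\big)^2\big]\diff q,\\
\tau_d^2&:=\frac\theta a\int_0^1\E\big[\varrho_q(0)^2U_q^2\big]\diff q .
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:pos}
Both $\sigma_d$ and $\tau_d$ belong to $(0,\infty)$.
\end{lemma}

\begin{proof}
Finiteness was shown in the preceding proof. As $q\uparrow1$, we have $\varrho_q(0)\to\varrho_1(0)$ in every $L^p$. By Lemma~\ref{lem:UV}, the two integrands in \eqref{eq:const} tend to $\E[\varrho_1(0)^2(1-\theta-H(0))^2]$ and to $a$, respectively. The second limit is positive.

Suppose that the first is zero. Then $H(0)=1-\theta$ almost surely, and by stationarity $H(z)=1-\theta$ for almost every $z$. The function $\varrho_1$ is Lipschitz, so \eqref{eq:tail} and the Borel--Cantelli lemma on $\mathbb Z^d$ give $\varrho_1(y)=o(\|y\|)$ as $\|y\|\to\infty$. Hence $H$ is continuous. But $H$ vanishes on the nonempty set $\Xi_1$, a contradiction.
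\end{proof}

It remains to pass from a fixed time to a fixed number of centres.

\begin{proof}[Proofs of Theorems~\ref{thm:cost} and \ref{thm:lin}]
Choose $t=t_k$ with $\E N(t)=k$. By \eqref{eq:means},
\begin{equation}\label{eq:tk}
t^\theta\sim\frac{\theta k}{aJ},\qquad t\,\E\Phi(t)\sim\theta k .
\end{equation}
For $1\le z\le\sqrt k/2$, put $t_\pm:=t(1\pm z/\sqrt k)$. For large $k$, \eqref{eq:means} gives $|\E N(t_\pm)-k|\ge cz\sqrt k$. Lemma~\ref{lem:third}, applied to $N(t_\pm)$, then yields
\begin{equation}\label{eq:Tk}
\P\{T_k\notin[t_-,t_+]\}\le Cz^{-3}.
\end{equation}

Let $\Gamma(s):=\int D_s^2H_s\,\diff\mu$, which is nonincreasing in $s$. The process $\Phi(s)+\int_0^s\Gamma(u)\,\diff u$ is a martingale whose predictable variation grows at rate $\int D_s^2H_s^2\,\diff\mu$. By \eqref{eq:mom}, this rate has mean at most $Cs^{\theta-3}$, and $\E\Gamma(s)\le Cs^{\theta-2}$. So \eqref{eq:lln} implies that, for fixed $0<q<q'$,
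\[
t^{1-\theta}\int_{qt}^{q't}\Gamma(s)\,\diff s\to aJ\big(q^{\theta-1}-q'^{\,\theta-1}\big)\qquad\text{in probability}.
\]
Since $\Gamma$ is monotone, it follows that, for every $q>0$,
\begin{equation}\label{eq:Gam}
t^{2-\theta}\,\Gamma(qt)\to(1-\theta)aJq^{\theta-2}\qquad\text{in probability}.
\end{equation}

Now assume that $\int g\,\diff\pi=(1-\theta)\gamma$, and consider
\[
Y(s):=\sum_{y\in S_s}g(y)+\gamma\,t\,\Phi(s),
\]
so that $Y(t)=F$. Its drift is $\int gD_s^2\,\diff\mu-\gamma t\Gamma(s)$. Split $g$ into its positive and negative parts, so that each term is monotone in $s$. By \eqref{eq:lln}, \eqref{eq:Gam} and our assumption, the drift is $o_{\P}(t^{\theta-1})$ uniformly on $[t_-,t_+]$, for each fixed $z$. Its integral over this interval is thus $o_{\P}(\sqrt k)$.

By \eqref{eq:mom}, the martingale part of $Y$ has expected predictable variation $O(\sqrt k)$ on $[t_-,t_+]$. Doob's inequality and \eqref{eq:Tk} therefore give $Y(T_k)-F=o_{\P}(\sqrt k)$. By Proposition~\ref{prop:clt} and \eqref{eq:tk},
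\begin{equation}\label{eq:final}
\zeta_k:=\frac{Y(T_k)-\E F}{\sqrt k}\xrightarrow{\ d\ }\sN\Big(0,\frac{\theta\,\Sigma^2}{aJ}\Big).
\end{equation}

For Theorem~\ref{thm:lin}, we may subtract a constant from $g$ and assume that $\int g\,\diff\pi=0$. Take $\gamma=0$. Then $Y(T_k)=G_k$, and the variance in \eqref{eq:final} equals $\tau_d^2\Var_\pi(g)$. Since $|G_k-F|\le\sup|g|\cdot|N(t)-k|$, Lemma~\ref{lem:third} shows that $\zeta_k$ is bounded in $L^3$. Its mean and variance therefore converge to those of the limit, and the theorem follows.

For Theorem~\ref{thm:cost}, take $g\equiv1-\theta$ and $\gamma=1$. As $\E N(t)=k$,
\[
\zeta_k=\frac{t\,(\Phi_k-\E\Phi(t))}{\sqrt k},
\]
and the variance in \eqref{eq:final} equals $\theta^2\sigma_d^2$. We check that $\zeta_k^2$ is uniformly integrable. If $T_k\in[t_-,t_+]$, then $\Phi(t_+)\le\Phi_k\le\Phi(t_-)$. The bound on $\E\Gamma$ and Lemma~\ref{lem:third} give
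\[
t\,|\E\Phi(t_\pm)-\E\Phi(t)|\le Cz\sqrt k,\qquad t\,\|\Phi(t_\pm)-\E\Phi(t_\pm)\|_3\le C\sqrt k .
\]
Together with \eqref{eq:Tk}, this shows that, for a suitable constant $C'$,
\[
\P\{|\zeta_k|>C'z\}\le Cz^{-3},\qquad 1\le z\le\sqrt k/2 .
\]
Moreover, $|\zeta_k|\le L^2t/\sqrt k\le Ck^{1/2+2/d}$. So the event $\{|\zeta_k|>C'\sqrt k/2\}$ contributes at most $Ck^{4/d-1/2}$ to $\E\zeta_k^2$, which tends to zero as $d>8$.

Hence $\E\zeta_k\to0$ and $\Var\zeta_k\to\theta^2\sigma_d^2$. By \eqref{eq:tk}, it follows that $t\,\E\Phi_k\sim\theta k$, and so
\[
\frac{k\Var\Phi_k}{(\E\Phi_k)^2}=\frac{k^2\Var\zeta_k}{(t\,\E\Phi_k)^2}\to\sigma_d^2 .
\]
Since $\sigma_d>0$ by Lemma~\ref{lem:pos}, the Gaussian limit follows from \eqref{eq:final}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:data}]
Run the construction of Section~\ref{sec:main} with the empirical measure in place of $\mu$, up to time $2t_k$. The number of proposals is Poisson with mean $2L^2t_k$, and each is located at a data point with a uniformly chosen index. As $t_k=O(k^{1+2/d})$, we have $t_k^2/n\to0$, so these indices are distinct with probability tending to one.

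We can therefore couple this process with $\eta$ so that, with probability tending to one, the proposals agree up to time $2t_k$, while the unused data points are independent with law $\mu$ and independent of $\eta$. By \eqref{eq:Tk}, the first $k$ centres then agree with probability tending to one. Applying Chebyshev's inequality to the unused data points, we get
\[
\widehat\Phi_k-\Phi_k=O_{\P}\big(t_k/n+n^{-1/2}\big)=o_{\P}\big(k^{-1/2-2/d}\big).
\]
Since $\E\Phi_k$ has order $k^{-2/d}$, the claim follows from Theorem~\ref{thm:cost}.
\end{proof}

\end{document}
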